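\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bz}{{\bar z}}
\newcommand{\bzeta}{{\bar\zeta}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ham}{\mathcal{H}}

\title{Direct integration of the reduced Gauss-Codazzi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Conte and Grundland:
the Gauss-Codazzi equations have a symmetry reduction which is integrated by
the sixth Painlev\'e function and which yields the solutions of Bonnet and of
Bobenko, Eitner and Kitaev. The three cases of the original proof are handled
by one computation, done by hand, with no moving frame and no classification
of differential equations. The solution of Bobenko, Eitner and Kitaev is
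obtained for all values of its parameter $\theta$.
\end{abstract}

\noindent MSC: primary 53A05; secondary 34M55.

\tableofcontents

\section{Introduction}

Consider a surface in a three-dimensional space of constant curvature $-c^2$.
In conformal coordinates $z,\bz$, its fundamental forms are
\[
{\rm I}=e^u\,\dd z\,\dd\bz,\qquad
{\rm II}=Q\,\dd z^2+e^uH\,\dd z\,\dd\bz+R\,\dd\bz^2,
\]
where $H$ is the mean curvature and, for a real surface, $R=\overline Q$.
The coefficients satisfy the Gauss-Codazzi equations
\begin{equation}\label{GC}
u_{z\bz}+\tfrac12(H^2-c^2)e^u-2QRe^{-u}=0,\qquad
2Q_\bz=e^uH_z,\qquad 2R_z=e^uH_\bz .
\end{equation}
As in \cite{CG}, we regard $z,\bz$ as independent complex variables and
$u,H,Q,R$ as independent analytic functions. All constants are complex and all
statements are local. In particular, we shrink the domain whenever we divide
by a function which is not identically zero.

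The sixth Painlev\'e equation P6 governs the solution of \eqref{GC} found by
Bonnet \cite{Bonnet}, as was shown by Bobenko and Eitner
\cite{BE1998,BE2000}. It also governs the solution of Bobenko, Eitner and
Kitaev (BEK) \cite{BEK}. Conte and Grundland \cite{CG} then found a symmetry
reduction of \eqref{GC}, depending on a parameter $g$, whose general solution
under the isothermic constraint is expressed with P6. The values $g=-1$ and
$g=1$ yield, respectively, the Bonnet solution and the case $\theta=0$ of the
BEK solution.

Their proof takes a first integral from the reduced moving frame and then
distinguishes three cases. For $g^2\ne1$, an elimination, of which only the
outcome is printed, gives a second order equation, which is identified within
the classification of Painlev\'e and Gambier. For $g=1$ and for $g=-1$, the
integration relies on the theory of the second degree equation obeyed by the
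Hamiltonian of P6 \cite{Chazy,Okamoto,CS}. The later treatments of Bonnet
surfaces in \cite{Conte,CG2025} quote the integration from \cite{BE1998}, and
we know of no other proof for $g^2\ne1$.

Our purpose is to prove the theorem without any of these tools. We factor out
powers of $\bz^2-z^2$ rather than of $z$ and $\bz$, so that the Codazzi
equations become two equations of two terms each. We then build the Painlev\'e
variable from $(H-c)e^u/Q$, so that no case needs separate treatment. A single
identity, Eq.~\eqref{key}, gives both the first integral and the converse
statement. The only things borrowed from Painlev\'e theory are the definitions
of P6 and of its Hamiltonian.

Section~\ref{secKnown} records the two solutions to be recovered.
Section~\ref{secRed} derives the reduction, integrates it
(Theorem~\ref{thm1}) and recovers these two solutions (Theorem~\ref{thm2}).
The elementary solutions are listed in Appendix~\ref{appA}, and the
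Hamiltonian is evaluated in Appendix~\ref{appB}. Throughout, we write
\begin{equation}\label{X}
\rho=\bz^2-z^2,\qquad X=\frac{\bz^2}{\rho},\qquad X-1=\frac{z^2}{\rho},\qquad
P=X(X-1),\qquad {}'=\frac{\dd}{\dd X}.
\end{equation}

\section{Earlier solutions in terms of P6}\label{secKnown}

This section only fixes notation, and the integration of the reduced system
does not depend on it. For the origin of the formulae, see
\cite{BE2000,BEK} and the summaries in \cite[\S2]{CG} and \cite[\S III]{Conte}.

Let $\zeta,\bzeta$ be conformal coordinates, suitably translated and scaled.
Put $t=\zeta+\bzeta$ and let a dot denote $\dd/\dd t$. Both solutions are
built from a nonconstant solution $F(t)$ of the equation of Bonnet and
Hazzidakis
\[
\frac{\dd^2\log\dot F}{\dd t^2}+k\dot F
=\frac1{\sinh^2t}\Bigl(2+k\,\frac{F^2-m^2}{\dot F}\Bigr),
\]
in which $k\neq0$ and $m$ are constants. We pass to the conformal coordinates
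$z=e^\zeta$, $\bz=e^{-\bzeta}$, which divides $e^u,Q,R$ by
$-z\bz,z^2,\bz^2$ respectively. With $A=1-z^2$ and $B=1-\bz^2$, one has
\[
\sinh\zeta=-\frac{A}{2z},\quad \sinh\bzeta=\frac{B}{2\bz},\quad
\sinh t=-\frac{\rho}{2z\bz},\quad \frac1{\sinh^2t}=4P,\quad
\frac{\dd}{\dd t}=2P\frac{\dd}{\dd X},
\]
and the equation for $F$ becomes
\begin{equation}\label{Haz}
2\Bigl(P\frac{F''}{F'}\Bigr)'=k\,\frac{F^2-m^2}{PF'}-kF'.
\end{equation}

\subsection{Bonnet surfaces}

Here $m=c$, and in the coordinates $\zeta,\bzeta$,
\[
e^u=\frac{2k}{\dot F\sinh^2t},\quad H=F,\quad
Q=\frac{k\sinh\bzeta}{\sinh\zeta\,\sinh t},\quad
R=\frac{k\sinh\zeta}{\sinh\bzeta\,\sinh t}.
\]
In the coordinates $z,\bz$, this is
\begin{equation}\label{Bon}
e^u=-\frac{4kz\bz}{\rho^2PF'},\qquad H=F,\qquad
Q=\frac{2k}{\rho}\,\frac BA,\qquad R=\frac{2k}{\rho}\,\frac AB .
\end{equation}

\subsection{Surfaces with harmonic inverse mean curvature}

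Here $c=0$, $m=i\theta$ is arbitrary, and in the coordinates $\zeta,\bzeta$,
\[
e^u=\frac{2k\dot F}{H^2},\quad
H=\frac{2k\sinh\zeta\,\sinh\bzeta}{\sinh t},\quad
Q=\frac{F+m}{2\sinh^2\zeta},\quad R=\frac{F-m}{2\sinh^2\bzeta}.
\]
In the coordinates $z,\bz$, this is
\begin{equation}\label{BEK}
e^u=-\frac{4z\bz F'}{k(AB)^2},\qquad H=\frac{kAB}{\rho},\qquad
Q=\frac{2(F+m)}{A^2},\qquad R=\frac{2(F-m)}{B^2}.
\end{equation}

\subsection{Associated families}

Each of these solutions belongs to a classical associated family
(\cite{Bonnet,B1994}, see also \cite[\S2.3]{FI}). It is obtained by taking, in
\eqref{Bon} or \eqref{BEK},
\[
A=1-\lambda z^2,\qquad B=1-\lambda\bz^2,\qquad \lambda\ \text{constant}.
\]
The constant $\lambda$ drops out of \eqref{GC}. Indeed, no term of the Gauss
equation depends on it. As for the Codazzi equations, the relation
$A-B=\lambda\rho$ gives
\[
\Bigl(\frac{B}{\rho A}\Bigr)_\bz=\Bigl(\frac1\rho\Bigr)_\bz,\quad
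\Bigl(\frac{A}{\rho B}\Bigr)_z=\Bigl(\frac1\rho\Bigr)_z,\quad
\Bigl(\frac{AB}{\rho}\Bigr)_z=B^2\Bigl(\frac1\rho\Bigr)_z,\quad
\Bigl(\frac{AB}{\rho}\Bigr)_\bz=A^2\Bigl(\frac1\rho\Bigr)_\bz .
\]
To recover a family, it therefore suffices to obtain its member $\lambda=0$,
that is $A=B=1$. This is also the member obtained in \cite{CG}.

\section{Scaling symmetry and reduction}\label{secRed}

\subsection{The reduced system}

Let $\alpha,\beta$ be constants such that
\begin{equation}\label{ab}
\alpha+\beta=1,\qquad \alpha c=0 .
\end{equation}
The parameter of \cite{CG} is $g=\alpha-\beta$. The one-parameter group
\begin{equation}\label{group}
(z,\bz,e^u,H,Q,R)\mapsto
(\varepsilon z,\ \varepsilon\bz,\ \varepsilon^{2\alpha-2\beta}e^u,\
\varepsilon^{-2\alpha}H,\ \varepsilon^{-2\beta}Q,\ \varepsilon^{-2\beta}R)
\end{equation}
multiplies the Gauss equation by $\varepsilon^{-2}$ and the Codazzi equations
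by $\varepsilon^{-2\beta-1}$, so it is a symmetry of \eqref{GC}. Its invariant
fields which obey the isothermic constraint $Q=R$ are
\begin{equation}\label{ansatz}
e^u=4z\bz\,\rho^{-2\beta}w(X),\qquad H=\rho^{-\alpha}h(X),\qquad
Q=R=2\rho^{-\beta}q(X),
\end{equation}
with $w\ne0$. This is the reduction of \cite[\S3.2]{CG}, once the arbitrary
functions $g_1(z),g_2(\bz)$ used there are taken as conformal coordinates.

For any function $\varphi(X)$ and any constant $\nu$, Eq.~\eqref{X} gives
\[
(\rho^{-\nu}\varphi)_z=2z\rho^{-\nu-1}(X\varphi'+\nu\varphi),\qquad
(\rho^{-\nu}\varphi)_\bz=-2\bz\rho^{-\nu-1}\bigl((X-1)\varphi'+\nu\varphi\bigr).
\]
The two Codazzi equations thus read
\[
(X-1)[q'+\alpha wh]+[Pwh'+\beta q]=0,\qquad
X[q'+\alpha wh]+[Pwh'+\beta q]=0,
\]
which means that both brackets vanish. Next, put
\begin{equation}\label{sw}
s=P\frac{w'}{w}+\beta P'.
\end{equation}
Then $zu_z=2s+1-2\beta$, hence $u_{z\bz}=-4z\bz\rho^{-2}s'$. After division of
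the Gauss equation by $2z\bz\rho^{-2}$, the system \eqref{GC} becomes
\begin{equation}\label{red}
q'=-\alpha wh,\qquad Pwh'=-\beta q,\qquad
2s'=(h^2-c^2)w-\frac{q^2}{Pw}.
\end{equation}

\subsection{A first order form of P6}

For a function $V(X)$, put $y=V-X$. The equation P6 with exponents
$(\theta_\infty,\theta_0,\theta_1,\theta_X)$ is
\begin{equation}\label{P6}
\begin{split}
V''={}&\frac12\Bigl(\frac1V+\frac1{V-1}+\frac1y\Bigr)V'^2
-\Bigl(\frac{P'}{P}+\frac1y\Bigr)V'\\
&+\frac{V(V-1)y}{2P^2}\Bigl[\theta_\infty^2-\theta_0^2\frac{X}{V^2}
+\theta_1^2\frac{X-1}{(V-1)^2}+(1-\theta_X^2)\frac{P}{y^2}\Bigr].
\end{split}
\end{equation}
For any $V\not\equiv X$, we use the abbreviations
\[
N=\frac{V(V-1)}{y}=y+P'+\frac Py,\qquad T=\frac{PV'}{y},\qquad
D=\frac yP-\frac1y .
\]
As a function of $(V,X)$, $N$ has the partial derivatives
$\partial_VN=PD/y$ and $\partial_XN=N/y$, so
\begin{equation}\label{dN}
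N'=TD+\frac Ny .
\end{equation}

\begin{lemma}\label{lem}
Let $V\not\equiv0,1,X$ and $\alpha+\beta=1$. Put $\mu=\theta_1^2-\theta_0^2$ and
\begin{equation}\label{sp}
s=T-\alpha N,\qquad p=\frac{s^2-\theta_0^2-\mu V}{N}.
\end{equation}
Then $V$ solves {\rm P6} with exponents $(\alpha,\theta_0,\theta_1,\beta)$ if
and only if
\begin{equation}\label{ds}
2s'=pD+\mu\,\frac yP .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\theta_0^2+\mu V$. In partial fractions,
\begin{equation}\label{pf}
\frac fN=\mu+\theta_0^2\,\frac XV-\theta_1^2\,\frac{X-1}{V-1}.
\end{equation}
Hence the two middle terms in the square bracket of \eqref{P6} add up to
$\partial_V(f/N)=\mu/N-fPD/(yN^2)$. Moreover,
\[
\frac1V+\frac1{V-1}-\frac1y=\frac{\partial_VN}{N}=\frac{PD}{yN},\qquad
\frac yP\,T'=V''+\Bigl(\frac{P'}P+\frac1y\Bigr)V'-\frac{V'^2}{y},
\]
and $1-\beta^2=2\alpha-\alpha^2$. Therefore \eqref{P6}, multiplied by $2P/y$, is
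\[
2T'=\frac{T^2-f}{N}\,D+\mu\frac yP+N\Bigl(\alpha^2D+\frac{2\alpha}{y}\Bigr).
\]
Subtracting $2\alpha$ times the identity \eqref{dN} completes the square
$(T-\alpha N)^2$ and gives \eqref{ds}.
\end{proof}

\subsection{Integration, $\alpha$ arbitrary}

To a solution $(w,h,q)$ of \eqref{red} we attach the function
\begin{equation}\label{V}
V=X+\frac{Pw(h-c)}{q}.
\end{equation}
We call the solution \emph{exceptional} if $(h-c)q\equiv0$, or $V\equiv0$, or
$V\equiv1$. The exceptional solutions are elementary, see Appendix~\ref{appA}.

\begin{theorem}\label{thm1}
Assume \eqref{ab}. For every nonexceptional solution of \eqref{red}, the
function \eqref{V} solves {\rm P6} with constant exponents satisfying
\begin{equation}\label{theta}
\theta_\infty=\alpha,\qquad \theta_X=\beta,\qquad \theta_1^2-\theta_0^2=2cq .
\end{equation}
With $p$ the rational function of $X,V,V'$ defined by \eqref{sp}, one has
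\begin{equation}\label{sol}
\frac{q'}{q}=-\alpha\,\frac{V-X}{P},\qquad h=c+\frac pq,\qquad
w=\frac{(V-X)q^2}{Pp}.
\end{equation}
Conversely, let $V$ be a solution of {\rm P6} with $p\not\equiv0$, let $q\neq0$
solve the first equation \eqref{sol}, and suppose that \eqref{theta} holds.
Then \eqref{sol} defines a nonexceptional solution of \eqref{red}.
\end{theorem}

\begin{proof}
Take any functions $w,h,q$ with $w(h-c)q\not\equiv0$, and define $V=X+y$ by
\eqref{V}. Since $\alpha h=\alpha(h-c)$, the first two equations \eqref{red}
are equivalent to
\begin{equation}\label{cod}
\frac{q'}{q}=-\frac{\alpha y}{P},\qquad \frac{h'}{h-c}=-\frac{\beta}{y}.
\end{equation}
Suppose that they hold. The logarithmic derivative of $y=Pw(h-c)/q$,
multiplied by $P$, is then
\[
T-\frac Py=P'+P\frac{w'}w-\beta\frac Py+\alpha y .
\]
This says that the function $s$ of \eqref{sw} equals $T-\alpha N$, as in
\eqref{sp}. Now put
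\begin{equation}\label{pmu}
p=(h-c)q,\qquad \mu=2cq .
\end{equation}
Then $(h^2-c^2)w=(p+\mu)y/P$ and $q^2/(Pw)=p/y$, so the third equation
\eqref{red} is exactly \eqref{ds}.

We need one more identity. Let $V\not\equiv X$ and $p$ be arbitrary functions,
let $s=T-\alpha N$, and let $\mu$ be a constant with $\alpha\mu=0$. Put
$E=\alpha y/P+\beta/y=\alpha D+1/y$. Then \eqref{dN} reads $N'=sD+EN$, while
$\mu V'=\mu sy/P$. Hence
\begin{equation}\label{key}
\bigl(s^2-pN-\mu V\bigr)'
=s\Bigl[2s'-pD-\mu\frac yP\Bigr]-N\bigl[p'+Ep\bigr].
\end{equation}

\emph{From \eqref{red} to {\rm P6}.}
Define $p,\mu$ by \eqref{pmu}. By $\alpha c=0$ and \eqref{cod}, $\mu$ is a
constant and $\alpha\mu=0$. The first bracket of \eqref{key} vanishes by
\eqref{ds}, and the second one by \eqref{cod}. So $s^2-pN-\mu V$ is a constant.
Call it $\theta_0^2$ and put $\theta_1^2=\theta_0^2+\mu$. Then \eqref{sp} holds
and Lemma~\ref{lem} gives P6. The formulae \eqref{sol} follow from
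\eqref{cod}, \eqref{pmu} and \eqref{V}.

\emph{From {\rm P6} to \eqref{red}.}
Define $s,p,\mu$ as in Lemma~\ref{lem}, so that \eqref{ds} holds. The relations
\eqref{theta} and \eqref{sol} imply \eqref{V}, \eqref{pmu} and $\alpha\mu=0$.
In \eqref{key}, the left side vanishes by \eqref{sp} and the first bracket by
\eqref{ds}. Therefore $p'/p=-E$. Since $h-c=p/q$, both equations \eqref{cod}
hold, and \eqref{ds} is then the third equation \eqref{red}.
\end{proof}

The general solution of the fourth order system \eqref{red} thus depends on
$\theta_0^2$, the constant factor in $q$, and the two integration constants
of P6.

\subsection{The values $\alpha=0$ and $\alpha=1$}

\begin{theorem}\label{thm2}
{\rm(a)} For $\alpha=0$ and any $c$, the solutions \eqref{ansatz} with
$q\not\equiv0$ are exactly the Bonnet solutions \eqref{Bon} with $\lambda=0$.

{\rm(b)} For $\alpha=1$, the solutions \eqref{ansatz} with $h\not\equiv0$ are
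exactly the BEK solutions \eqref{BEK} with $\lambda=m=0$. The same holds for
arbitrary $m$ if the constraint $Q=R$ is replaced by $Q-R=4m$.

{\rm(c)} For every solution $F\neq\pm m(2X-1)$ of \eqref{Haz}, the function
$X-(F-m)/F'$ solves {\rm P6} with $\theta_\infty=0$, $\theta_X=1$,
$\theta_1^2-\theta_0^2=2km$, and $F=4P\Ham/k$, where $\Ham$ is its Hamiltonian
\eqref{Ham}.
\end{theorem}

\begin{proof}
(a) The first two equations \eqref{red} say that $q$ is a constant $k$ and
that $w=-k/(PF')$, where $F=h$. Then \eqref{ansatz} is \eqref{Bon} with
$A=B=1$. Moreover $s=-PF''/F'$, so the third equation is \eqref{Haz} with $m=c$.

(b) Here $\beta=c=0$, and the invariant fields with $Q-R=4m$ are given by
\eqref{ansatz} with $Q=2(q+m)$, $R=2(q-m)$. The only change in \eqref{red} is
that $q^2$ becomes $q^2-m^2$. The first two equations say that $h$ is a
constant $k$ and that $w=-F'/k$, where $F=q$. This gives \eqref{BEK} with
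$A=B=1$. Moreover $s=PF''/F'$, so the third equation is again \eqref{Haz}.

(c) By (a), $(w,h,q)=(-k/(PF'),F,k)$ solves \eqref{red} with $\alpha=0$ and
$c=m$. By Appendix~\ref{appA}, it is nonexceptional. Theorem~\ref{thm1}
applies, and \eqref{Hamp} gives $4P\Ham=p+\mu/2=kF$.
\end{proof}

We close this section with three remarks and a summary, Table~\ref{tab}.

\begin{enumerate}
\item The variables of \cite[\S3.2]{CG} are $\eta=z/\bz$, so that
$X=1/(1-\eta^2)$, and
\[
v_{\rm CG}=4\eta^{-1}(X-1)^{2\beta}w,\qquad h_{\rm CG}=(X-1)^\alpha h,\qquad
q_{\rm CG}=2(X-1)^\beta q .
\]
Their first integral is $K=4\bigl(s^2-pN-\mu(V-1)\bigr)=4\theta_1^2$. For
$c=0$, the function \eqref{V} is their P6 function, and \eqref{theta} gives
their exponents,
\[
(\theta_\infty^2,\theta_0^2,\theta_1^2,\theta_X^2)
=\tfrac14\bigl((1+g)^2,\ K,\ K,\ (1-g)^2\bigr).
\]

\item For $c=0$, the relation $h_{\rm CG}q_{\rm CG}=2(X-1)p$ reads
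\[
h_{\rm CG}q_{\rm CG}=\frac{2(X-1)}{V(V-1)(V-X)}
\Bigl[\Bigl(PV'-\frac{1+g}{2}V(V-1)\Bigr)^2-\frac K4(V-X)^2\Bigr].
\]
The arXiv version of \cite[\S3.2.1]{CG} has $+(1-g)/2$ in place of $-(1+g)/2$.
This is a misprint, since \cite[\S3.3]{CG} uses the value found here.

\item For $\alpha=0$, the relation $V=X-(h-c)/h'$ is known. It is a special
case of Okamoto's birational map between P6 and its Hamiltonian \cite{Okamoto},
written out for Bonnet surfaces by Conte \cite[\S IV]{Conte}. The combination
$sy=PV'+(\theta_X-1)V(V-1)$ and expressions similar to $p$ also occur in
Conte's Lax pair. The variable \eqref{V} unites this relation with the variable
of \cite{CG}.
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$\alpha$ & $g$ & $c$ & Harmonic & Link to P6 & Found in\\
\hline\hline
$\neq0,1$ & $g^2\ne1$ & $0$ & -- & $V=X+Pwh/q$ & \cite{CG}\\ \hline
$0$ & $-1$ & any & $1/Q$ & $hq=4P\Ham$, $q$ constant
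 & \cite{Bonnet,BE1998,BE2000}\\ \hline
$1$ & $1$ & $0$ & $1/H$ & $hq=4P\Ham$, $h$ constant & \cite{BEK}\\ \hline
\end{tabular}
\caption{The three P6 solutions contained in the reduction. The Hamiltonian
$\Ham$ is that of Theorem~\ref{thm2}(c).}
\label{tab}
\end{table}

\section{Conclusion}

In the variables \eqref{ansatz}, the Codazzi equations give the logarithmic
derivatives of $q$ and $h-c$, and the Gauss equation is P6 in the form
\eqref{ds}. The identity \eqref{key} connects these two facts for all values of
$g$ at once. The solutions of Bonnet and of Bobenko, Eitner and Kitaev are the
two cases in which one of the logarithmic derivatives \eqref{cod} vanishes.
Of the Lie algebra of symmetries computed in \cite{CG}, only the group
\eqref{group} is needed.

\appendix

\section{Exceptional solutions}\label{appA}

Suppose first that $q\equiv0$ or $h\equiv c$. In either case, the first two
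equations \eqref{red} say that $h,q$ are constants with $\alpha h=\beta q=0$.
With $e^\phi=P^\beta w$ and $\dd/\dd t=2P\,\dd/\dd X$, the third equation
becomes
\[
\ddot\phi=2(h^2-c^2)e^{\phi}-2q^2e^{-\phi}.
\]
Put $G=e^{-\phi/2}$, $a=h^2-c^2$ if $q=0$, and $G=e^{\phi/2}$, $a=q^2$ if
$h=c$. The equation is then $\dot G^2-G\ddot G=a$, and its derivative shows
that $\ddot G/G$ is a constant $b$. So $G$ is any nonzero solution of the
linear equation $\ddot G=bG$ such that $\dot G^2-bG^2=a$. This includes the
elementary subcases of \cite[\S\S3.2.2, 3.2.3]{CG}.

Suppose next that $p=(h-c)q\not\equiv0$ and that $V\equiv0$ or $V\equiv1$. The
first paragraph of the proof of Theorem~\ref{thm1} still applies. Since
$T=N=0$, it gives $s=0$ and $p(y^2-P)=-\mu y^2$. Thus $p=-\mu X$ if $V\equiv0$,
and $p=\mu(X-1)$ if $V\equiv1$. Hence $c\ne0$, $\alpha=0$, $q$ is a nonzero
constant, and
\[
h=\mp c(2X-1),\qquad w=\pm\frac{q}{2cP}.
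\]
These functions do solve \eqref{red}, because $s=0$ and $h^2-c^2=4c^2P$.

\section{Hamiltonian of P6}\label{appB}

In the normalization of \cite[Appendix B]{CG}, the Hamiltonian of Malmquist
\cite{Malmquist} is defined by
\begin{equation}\label{Ham}
\begin{split}
4P\Ham={}&\frac{P^2V'^2}{V(V-1)y}-\theta_\infty^2\Bigl(V-\frac12\Bigr)
-\theta_0^2\Bigl(\frac XV-\frac12\Bigr)\\
&+\theta_1^2\Bigl(\frac{X-1}{V-1}-\frac12\Bigr)
-(\theta_X-1)^2\Bigl(\frac Py+X-\frac12\Bigr).
\end{split}
\end{equation}
Let $\theta_\infty=\alpha=0$ and $\theta_X=1$. The first term is then
$T^2/N=s^2/N$. By \eqref{pf}, the remaining terms add up to $-f/N+\mu/2$. Hence
\begin{equation}\label{Hamp}
4P\Ham=p+\frac\mu2 .
\end{equation}

\end{document}
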